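\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assp}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{expl}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Ss}{\mathbb S}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Uniqueness and Exponential Mixing of the Numerical Invariant Measure of Switching Diffusions Without Contractivity or Transition Densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the backward Euler--Maruyama method for a stochastic differential equation with Markovian switching has exactly one invariant measure for all small step sizes, and converges to it from every initial state at an exponential rate independent of the step size. The contractivity condition of [X. Li, Q. Ma, H. Yang, and C. Yuan, SIAM J. Numer. Anal., 56 (2018), pp. 1435--1455] is not needed, and the scheme need not have transition densities. The Brownian part may be degenerate or absent, its increments may be replaced by coin tosses, and the dynamics may be chaotic. Besides smoothness and growth conditions, we assume a H\"ormander-type condition for the solution and its Jacobian at one accessible point, and that the flow preserves no probability density. The numerical invariant measure converges to the exact one at an algebraic rate in the Wasserstein metric. An example shows that the condition on the Jacobian cannot be omitted.
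\end{abstract}

\section{Introduction}

Stochastic differential equations (SDEs) with Markovian switching describe systems whose law of motion changes at random times \cite{MY,YZ}. Their invariant measures are rarely explicit. They can also arise in ways that have no counterpart for ordinary SDEs: switching between deterministic flows may by itself produce an absolutely continuous, exponentially attracting invariant measure \cite{BH,BLMZ}.

Computing such a measure with a time-stepping scheme raises two questions. The first is whether every invariant measure of the scheme is close to the exact one. This is a perturbation problem and is well understood \cite{SS,MST}. The second is whether the scheme has only one invariant measure and forgets its initial state at a rate independent of the step size. Finite-time error bounds do not answer it.

The existing answers to the second question rest on two mechanisms. One is contraction of solutions driven by the same noise. For switching diffusions it was used by Mao, Yuan and Yin \cite{MYY} and by Bao, Shao and Yuan \cite{BSY}. Li, Ma, Yang and Yuan \cite{LMYY} extended it to superlinear drifts with the backward Euler--Maruyama (BEM) method; see \cite{WHL} for recent work on adaptive schemes for SDEs. The other mechanism is overlap of transition probabilities, which comes from the density of the simulated increments \cite{MSH,HMW,BMW}. The two can be combined, with each acting on part of the coordinates \cite{GM}.

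In two basic situations the second mechanism is absent. If switching is the only source of noise, the smoothing of the exact process comes from the jump times, and sampling the chain on a grid destroys it. If Brownian increments are replaced by finitely valued variables, as is customary in weak approximation, the same happens even for elliptic equations. In both cases the scheme is a random iteration of finitely many maps. If in addition nearby trajectories separate, neither mechanism is available.

Uniqueness then becomes a problem of measure rigidity. Deep results of this kind are known for algebraic actions \cite{BQ,BFLM}. For diffeomorphisms, Brown and Rodriguez Hertz \cite{BRH} and Brown, Eskin, Filip and Rodriguez Hertz \cite{BEFRH} describe the structure of stationary measures, without rates of convergence. DeWitt and Dolgopyat \cite{DD} prove exponential mixing for a class of volume-preserving random systems. They work in Sobolev spaces of small order, which contain no point masses. To our knowledge, none of these results gives uniqueness and exponential convergence from every point for the schemes above.

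The aim of this paper is to prove both, uniformly in the step size (Theorem \ref{main}). The theorem covers the scheme of \cite{LMYY} and its variants with arbitrary bounded, centred, normalized increments. The averaged contractivity condition of \cite{LMYY} is replaced by averaged dissipativity at infinity and two nondegeneracy conditions on the exact equation.

The idea is to measure the difference of two laws on $\R^n$ in a Sobolev norm of order close to $-n/2$. At order $-n/2$, a map with Jacobian matrix $J$ multiplies the energy of a high frequency in direction $\eta$ by $|J^{-\top}\eta|^{-n}/\det J$. The mean of this factor over the unit sphere is $1$, whatever $J$ is. So stretching costs nothing on average, provided that its direction is random. On the other hand, the flow contracts volume. The images of a bounded set under different realizations of the noise are therefore almost disjoint, and averaging over the noise gains an exponentially small factor. The gain allows us to move the order slightly below $-n/2$, where point masses have finite norm. These estimates involve only the law of the flow over a fixed time, so they pass to the scheme.

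Averaging the symbol of a random change of variables is an idea from \cite{DD}. Almost orthogonality of the branches of a transfer operator appears in the work of Tsujii \cite{Ts}, and the final perturbation step is in the spirit of Keller and Liverani \cite{KL}. The new ingredient is the use of volume contraction at the critical order $n/2$.

Section 2 states the assumptions and treats the exact solution. Section 3 proves uniqueness, exponential mixing and convergence of the numerical invariant measure. Section 4 gives examples and a counterexample.

\section{Preliminary}

We write $|\cdot|$ for the Euclidean and trace norms, $\br x=(1+|x|^2)^{1/2}$ and $D_R=\{x\in\R^n:|x|\le R\}$. For a matrix $J$ with positive determinant, put $J^{-\top}=(J^{-1})^\top$ and $\bar J=(\det J)^{-1/n}J\in SL_n(\R)$. The image of a measure $\nu$ under a map $\Phi$ is $\Phi_*\nu$. Positive constants $C,c$ may change from line to line and never depend on the step size.

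Let $r(t)$ be an irreducible Markov chain on $\Ss=\{1,\dots,N\}$ with generator $Q$ and stationary distribution $\mu$. Let $B(t)$ be an independent $m$-dimensional Brownian motion. We consider
\begin{equation}\label{sde}
dY(t)=f(Y(t),r(t))\,dt+g(Y(t),r(t))\,dB(t),
\end{equation}
where $g\equiv0$ is allowed. The process $Z_t=(Y(t),r(t))$ on $E=\R^n\times\Ss$ has transition kernel $P_t$ and generator $\mathcal L$. Its initial state is denoted by $z=(x,i)$. Let $g_1,\dots,g_m$ be the columns of $g$, and let $g_0=f-\frac12\sum_{l\ge1}(\nabla g_l)g_l$ be the Stratonovich drift. As in \cite{LMYY}, for $p\in(0,1]$, $W_p$ is the Wasserstein distance associated with the metric
$$d_p((x,i),(y,j))=|x-y|^p+1_{\{i\ne j\}}.$$

\begin{assp}\label{a1}
For each $j\in\Ss$, the function $f(\cdot,j)$ is smooth, and there is $q_j\ge0$ such that
\begin{gather*}
(x-y)^\top(f(x,j)-f(y,j))\le C|x-y|^2,\\
|\nabla^kf(x,j)|\le C_k\br x^{q_j}\quad(k\ge1),\qquad x^\top f(x,j)\le C\br x^2-c\br x^{q_j+2}.
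\end{gather*}
The function $g(\cdot,j)$ is either affine, or smooth and bounded together with all its derivatives.
\end{assp}

\begin{assp}\label{a2}
There are real numbers $\alpha_j,h_j$ such that
$$\limsup_{|x|\to\infty}\frac{x^\top f(x,j)}{|x|^2}<\alpha_j,\qquad
\limsup_{|x|\to\infty}\frac{|x|^2|g(x,j)|^2-2|x^\top g(x,j)|^2}{|x|^4}<h_j,$$
and $\beta_j=2\alpha_j+h_j$ satisfies $\mu\beta:=\sum_j\mu_j\beta_j<0$.
\end{assp}

Assumption \ref{a2} concerns only large $|x|$, and it is automatic if some $q_j>0$. In \cite{LMYY} the corresponding inequalities are imposed on all pairs of points.

Under Assumption \ref{a1}, the usual moment estimates and Kolmogorov's criterion give a version of the solution that is continuous in $(t,x)$. By \cite[Section 4.7]{Ku}, applied between the jumps of $r$, the solution map $F_t:x\mapsto Y(t)$ is almost surely smooth and injective, and $\det\nabla F_t>0$. We put $J_t=\nabla F_t(x)$.

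\begin{assp}\label{a3}
There are $\tau,c>0$ and nonempty open sets $O,O'\subset E$ and $O''\subset SL_n(\R)$ such that:

\noindent{\rm(i)} for each $z\in E$ there is $t$ with $P_t(z,O)>0$;

\noindent{\rm(ii)} for each $z\in O$, the law of $(Z_\tau,\bar J_\tau)$ dominates $c$ times the product of Lebesgue measure on $O'$ and Haar measure on $O''$.
\end{assp}

\begin{assp}\label{a4}
There is no probability density $\varrho$ on $\R^n$ such that $\operatorname{div}(\varrho\,g_l(\cdot,j))=0$, in the sense of distributions, for all $0\le l\le m$ and all $j\in\Ss$.
\end{assp}

Assumption \ref{a4} holds, for instance, if one of these vector fields is a nonzero constant or has a globally attracting equilibrium. Assumption \ref{a3} can be checked by computing brackets at one point. Call $x_*$ \emph{accessible} if, from every initial state, $Y$ reaches every neighbourhood of $x_*$ with positive probability. Write $A^\circ$ for the traceless part of a matrix $A$.

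\begin{lemma}\label{bracket}
Let $\mathfrak L$ be one of the following Lie algebras of vector fields:

\noindent{\rm(a)} for some fixed $j$, the smallest one that contains $g_1(\cdot,j),\dots,g_m(\cdot,j)$ and is stable under brackets with $g_0(\cdot,j)$;

\noindent{\rm(b)} if $g\equiv0$, the smallest one that contains all $f(\cdot,i)-f(\cdot,j)$ and is stable under brackets with every $f(\cdot,j)$.

\noindent Under Assumption \ref{a1}, Assumption \ref{a3} holds if, at some accessible point $x_*$,
\begin{equation}\label{horm}
\{(W(x_*),\nabla W(x_*)^\circ):W\in\mathfrak L\}=\R^n\times\mathfrak{sl}_n(\R).
\end{equation}
\end{lemma}

\begin{proof}
The pair $(Y,\bar J)$ solves the Stratonovich equation in which each field $W$ is replaced by its lift $(x,A)\mapsto(W(x),\nabla W(x)^\circ A)$. Lifting preserves brackets.

In case (a), \eqref{horm} is thus the parabolic H\"ormander condition at $(x_*,I)$. The lifted diffusion, killed on leaving a small neighbourhood of this point, has a jointly continuous transition density \cite{IK}, which is positive somewhere. The chain stays in $j$ with positive probability, and (ii) follows.

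In case (b), \eqref{horm} is the strong bracket condition of \cite[Section 4]{BLMZ}. It is shown there that this condition at one point bounds the law at some fixed time from below by a multiple of Lebesgue measure on an open set, uniformly for nearby starting points in a suitable regime. In a chart at $(x_*,I)$, this is (ii).

Condition (i) follows from accessibility, because $r$ can reach any state in an arbitrarily short time.
\end{proof}

\emph{Assumptions \ref{a1}--\ref{a4} are in force until the end of Section 3.} The next result follows from standard arguments and does not use the $\bar J$ component of Assumption \ref{a3}.

\begin{theorem}\label{exact}
Equation \eqref{sde} has a unique invariant measure $\pi$, which is absolutely continuous. For every sufficiently small $p\in(0,1/4]$,
\begin{equation}\label{harris}
\E\br{Y(t)}^{4p}\le C\big(e^{-ct}\br x^{4p}+1\big),\qquad
\int\br y^{4p}\,d|\delta_zP_t-\pi|\le C\br x^{4p}e^{-ct}.
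\end{equation}
\end{theorem}

\begin{proof}
Let $b=4p$ and $h=\sup|g(x,j)|^2/\br x^2$. In regime $j$, It\^o's formula gives $\mathcal L\br x^b\le\frac b2(\beta_j+bh)\br x^b+C$. Let $w$ solve $(Qw)_j=(\mu\beta-\beta_j)/2$. For small $b$ we have $1+bw_j>0$ and
\begin{equation}\label{poisson}
(1+bw_j)\tfrac b2(\beta_j+bh)+b(Qw)_j=\tfrac b2(\mu\beta+O(b))<0 .
\end{equation}
Hence $U(x,j)=(1+bw_j)\br x^b$ satisfies $\mathcal LU\le-cU+C$. This proves the first bound.

We may take $O'$ and $O''$ relatively compact. Let $\nu_0$ be normalized Lebesgue measure on $O'$, and let $I=\{t+\tau:\nu_0P_t(O)>0\}$. By Assumption \ref{a3}(i) and lower semicontinuity of $P_t(z,O)$, the set $I$ contains an interval. For $s\in I$ we have $\nu_0P_s\ge c_s\nu_0$. So $I$ is closed under addition and contains a half-line. A finite covering argument now shows that, for every compact set and all large $t$, $P_t(z,\cdot)\ge c_t\nu_0$ on that set. Harris' theorem \cite{HM} gives uniqueness and the second bound. In particular $\pi\ge c\nu_0$ and $\pi(O)>0$.

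Since $F_t$ is a local diffeomorphism, $P_t$ preserves absolute continuity. The absolutely continuous part of $\pi$ is therefore invariant. It is nonzero, so it equals $\pi$.
\end{proof}

We fix such a $p$. The following lemma contains the two properties of the Jacobian that drive the proof.

\begin{lemma}\label{jac}
There is $c_0>0$ with the following property. For all $R,\varepsilon>0$ there is $M$ such that, for all sufficiently large $T$ and all $z\in D_R\times\Ss$, there is an event $\Gamma_z$ with $\PP(\Gamma_z)\ge1-\varepsilon$,
\begin{equation}\label{vol}
|Y(T)|\le M\quad\text{and}\quad\det J_T\le e^{-2c_0T}\qquad\text{on }\Gamma_z,
\end{equation}
and
\begin{equation}\label{ang}
\E\big[1_{\Gamma_z}|\bar J_T^{-\top}\eta|^{-n}\big]\le M\qquad\text{for all unit vectors }\eta .
\end{equation}
The events depend on $(r,B)$ and on an auxiliary sequence of independent uniform variables.
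\end{lemma}

\begin{proof}
It suffices to obtain each of the three bounds on an event of probability close to $1$. The bound on $|Y(T)|$ follows from \eqref{harris}.

\emph{Volume.} We use the relative entropy argument of \cite{Bax}. Write $\pi(dx,j)=\mu_j\varrho_j(x)dx$. For the stationary process put
$$\Lambda_t=\frac{\varrho_{r(t)}(Y(t))}{\varrho_{r(0)}(Y(0))}\det J_t .$$
Since $F_t$ is injective, a change of variables gives $\E_\pi\Lambda_t\le1$. Thus $\E_\pi\log\Lambda_t<0$ unless $\Lambda_t=1$ almost surely.

Suppose that $\Lambda_t=1$ almost surely for every $t$. Then $F_{t*}\varrho_{r(0)}=\varrho_{r(t)}$ almost surely. Conditioning on $r(0)=i$, $r(t)=j$ and letting $t\to0$ shows that all $\varrho_j$ equal one density $\varrho$. Now condition on the chain staying in $j$, and take $\phi\in C_c^\infty(\R^n)$. The semimartingale $\int\phi(F_t(x))\varrho(x)dx$ is constant. Its martingale part gives $\int(g_l\cdot\nabla\phi)\varrho=0$ for $l\ge1$, and its drift then gives the same for $l=0$. This contradicts Assumption \ref{a4}.

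So $\E_\pi\log\Lambda_t\in[-\infty,0)$ for some $t$. Apply the ergodic theorem to the additive functional $\log\Lambda$. The variables $\log\varrho_{r(T)}(Y(T))$ are tight by stationarity, so $\PP_\pi(\det J_T>e^{-3c_0T})\to0$ for some $c_0>0$. For $z\in D_R\times\Ss$, first wait a fixed time $t_0$ after which the law is close to $\pi$ in total variation. The variables $\det J_{t_0}$ are tight uniformly in $z$, and \eqref{vol} follows.

\emph{Direction.} For $n=1$ there is nothing to prove, so let $n\ge2$. Let $\kappa_0$ be normalized Haar measure on $O''$. We use Nummelin splitting. By Assumption \ref{a3}(ii), the uniform variables allow us to mark the intervals $[k\tau,(k+1)\tau]$ in the following way. Given the past, the interval is marked with probability $c1_O(Z_{k\tau})$. Given the past and the presence of a mark, $(Z_{(k+1)\tau},\bar J_{(k+1)\tau}\bar J_{k\tau}^{-1})$ has law $\nu_0\otimes\kappa_0$.

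Under $\PP_\pi$ a mark occurs almost surely, since $\pi(O)>0$. By \eqref{harris}, the index $k_*$ of the first mark is tight uniformly in $z\in D_R\times\Ss$. Hence, for suitable $k_0$ and $M_0$, the event $\{k_*<k_0,\ |\bar J_{k_*\tau}|\le M_0\}$ has probability close to $1$. Given this event, for $T\ge k_0\tau$,
$$\bar J_T=A_2AA_1,\qquad |A_1|\le M_0,$$
where $A$ has law $\kappa_0$ and is independent of $(A_1,A_2)$.

The vector $A^{-\top}A_1^{-\top}\eta$ has length at least $c/M_0$. Given $(A_1,A_2)$, its direction has density at most $C$ with respect to the uniform probability $d\omega$ on the sphere. Indeed, $\kappa_0$ is dominated by a multiple of Haar measure on a compact set $\{|A|\le C\}$, and that measure is invariant under rotations. Finally, computing the volume of the ellipsoid $\{v:|A_2^{-\top}v|\le1\}$ in polar coordinates gives
$$\int|A_2^{-\top}\omega|^{-n}\,d\omega=\det A_2=1 .$$
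The expectation in \eqref{ang} is therefore at most $CM_0^n$.
\end{proof}

\section{Numerical Invariant Measure}

Let $\xi_0,\xi_1,\dots$ be independent copies of a random vector $\xi\in\R^m$ with mean zero and identity covariance, independent of $r$. We assume that $\xi$ is \emph{either bounded or standard Gaussian}. With $r_k=r(k\Delta)$ and $X_0=x$, the BEM scheme is
\begin{equation}\label{bem}
X_{k+1}=X_k+f(X_{k+1},r_k)\Delta+g(X_k,r_k)\sqrt\Delta\,\xi_k .
\end{equation}
The Gaussian case is the scheme of \cite{LMYY}. All statements below are for sufficiently small $\Delta$. The map $G_j(y)=y-\Delta f(y,j)$ is then strongly monotone, hence a smooth diffeomorphism of $\R^n$, so $(X_k,r_k)$ is a well-defined Feller chain. Let $F_t^\Delta(x)=X_{\lfloor t/\Delta\rfloor}$, and let $P_t^\Delta$ be the kernel of $\lfloor t/\Delta\rfloor$ steps.

We begin with two routine estimates. The first follows the computation in \cite[Lemma 3.3]{LMYY}.

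\begin{lemma}\label{mom}
For all $t\ge0$, $\E\br{F_t^\Delta(x)}^{4p}\le C(e^{-ct}\br x^{4p}+1)$.
\end{lemma}

\begin{proof}
Start from $(x,j)$ and use the notation of the proof of Theorem \ref{exact}. Multiplying \eqref{bem} by $X_1^\top$ gives
$$(1-2\alpha_j\Delta)\br{X_1}^2\le\br x^2(1+u)+C\Delta,\qquad u=\frac{2\sqrt\Delta\,x^\top g\xi+\Delta|g\xi|^2}{\br x^2},$$
where $\br x^2(1+u)\ge1$. We have
$$\E u=\frac{\Delta|g|^2}{\br x^2},\qquad \E u^2=\frac{4\Delta|x^\top g|^2}{\br x^4}+O(\Delta^{3/2}),\qquad \E|u|^3=O(\Delta^{3/2}).$$
Since $(1+u)^{b/2}\le1+\frac b2u+\frac{b(b-2)}8u^2+C|u|^3$, it follows that
$$\E\br{X_1}^b\le\big(1+\tfrac b2(\beta_j+bh)\Delta+C\Delta^{3/2}\big)\br x^b+C\Delta .$$
The variable $r_1$ is independent of $X_1$, and $\E w_{r_1}=w_j+\Delta(Qw)_j+O(\Delta^2)$. By \eqref{poisson}, $\E U(X_1,r_1)\le(1-c\Delta)U(x,j)+C\Delta$. Iteration proves the claim.
\end{proof}

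\begin{lemma}\label{flow}
For each $l\ge1$ and $b\ge2$ there is $C$ such that
$$\E\br{F_t^\Delta(x)}^b\le Ce^{Ct}\br x^b,\qquad \E|\nabla^lF_t^\Delta(x)|^b\le Ce^{Ct}\br x^C .$$
For bounded $t$, the laws of $F^\Delta_t$ are tight in $C^\infty(\R^n,\R^n)$. If $t_\Delta\to t$ as $\Delta\to0$, then $(F^\Delta_{t_\Delta},r_{\lfloor t_\Delta/\Delta\rfloor})$ converges in law to $(F_t,r(t))$.
\end{lemma}

\begin{proof}
Condition on $r$. Both $X_k$ and its partial derivatives in $x$ satisfy recursions
$$(I-\Delta A_k)e_{k+1}=e_k+\sqrt\Delta\,(H_ke_k+m_k)\xi_k+\Delta u_k,$$
where $v^\top A_kv\le C|v|^2$, $|H_kv|\le C|v|$, and $(e_k,H_k,m_k)$ is independent of $\xi_k$. Since $\E\xi=0$, Taylor's formula and Young's inequality give
$$\E|e_{k+1}|^b\le(1+C\Delta)\E|e_k|^b+C\Delta\,\E(|m_k|^b+|u_k|^b).$$
For $X_k$ itself, $m_k$ and $u_k$ are bounded. For a derivative, they are bounded by polynomials in $|X_k|$, $|X_{k+1}|$ and derivatives of lower order. Induction on the order gives the moment bounds, and Sobolev embedding gives tightness.

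To identify the limit, consider the joint motion of finitely many initial points. The mean and covariance of one step agree with the drift and diffusion matrix of the exact motion, multiplied by $\Delta$, up to $O(\Delta^{3/2})$. Its third moments are $O(\Delta^{3/2})$. These bounds are locally uniform. The diffusion approximation theorem \cite[Theorem 11.2.3]{SV}, applied between the jumps of $r$, completes the proof.
\end{proof}

We now introduce the norm in which the scheme has a spectral gap. Let $V(x)=\br x^p$, and let $a>n+1$ be a constant to be fixed in Lemma \ref{sob}. For functions on $E$ put
$$\|\phi\|_V=\sup\frac{|\phi|}V,\qquad \|\phi\|_\sigma=\max_j\|\br\cdot^{-a}\phi(\cdot,j)\|_{H^\sigma(\R^n)} .$$
Let $\mathcal M$ be the space of signed measures $\nu=(\nu_j)_{j\in\Ss}$ on $E$ with $\int\br x^ad|\nu|<\infty$. By Lemma \ref{flow}, it is preserved by every kernel dominated by $P_t^\Delta$. For $\sigma>n/2$, the dual norms
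$$\|\nu\|_V^*=\int V\,d|\nu|,\qquad \|\nu\|_\sigma^*=\sum_j\|\br\cdot^a\nu_j\|_{H^{-\sigma}(\R^n)}$$
are finite on $\mathcal M$. For $\sigma\in(n/2,n+1]$, $\theta\in(0,1)$ and measurable $\phi=O(\br x^a)$, define
\begin{equation}\label{norm}
[\phi]=\sup\big\{|\nu(\phi)|:\ \nu\in\mathcal M,\ (\|\nu\|_V^*)^{1-\theta}(\|\nu\|_\sigma^*)^\theta\le1\big\}.
\end{equation}
Directly from the definition, for any such kernel $K$,
\begin{equation}\label{interp}
[\phi]\le\|\phi\|_V^{1-\theta}\|\phi\|_\sigma^\theta,\qquad [K\phi]\le\|K\|_V^{1-\theta}\|K\|_\sigma^\theta\,[\phi],
\end{equation}
where $\|K\|_V$ and $\|K\|_\sigma$ are operator norms.

A large Gaussian increment can make a step of \eqref{bem} noninvertible. We therefore let $\tilde P_t^\Delta$ be the kernel of the scheme killed as soon as $|\xi_k|>\Delta^{-1/4}$. If $\xi$ is bounded, then $\tilde P_t^\Delta=P_t^\Delta$.

\begin{lemma}\label{sob}
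There are $a>n+1$, $L>0$ and $\theta_0\in(0,1/2]$ such that:

\noindent{\rm(i)} $\|\tilde P_t^\Delta\|_\sigma\le Ce^{Lt}$ for all $t\ge0$ and $\sigma\in[0,n+1]$;

\noindent{\rm(ii)} if $\theta\le\theta_0$, then $[(P_T^\Delta-\tilde P_T^\Delta)\phi]\le C_T\Delta\,[\phi]$ for each $T$.
\end{lemma}

\begin{proof}
(i) By interpolation, it suffices to treat $\sigma=k\in\{0,n+1\}$. We use the equivalent norm
$$\|\phi\|^2=\sum_{|\alpha|\le k}\int|\partial^\alpha\phi|^2\br x^{-2a}dx$$
and show that one step increases it by at most a factor $1+C\Delta$. Averaging over the next regime does not increase the maximum over $j$. So fix the regime. The step is the composition of $\Theta_v(x)=x+g(x)v$, where $v=\sqrt\Delta\,\xi$, and $G^{-1}$.

Let $x=G(y)$ and $u=\Delta\br y^{q_j}$. The matrix $\nabla G^{-1}$ is bounded, $|\nabla G^{-1}(x)-I|\le Cu$, and $|\nabla^lG^{-1}(x)|\le Cu(1+u)^l$ for $2\le l\le k$. Hence, with $C$ independent of $a$,
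$$\det\nabla G(y)\sum_{|\alpha|\le k}|\partial^\alpha(\phi\circ G^{-1})(x)|^2\le(1+Cu)^C\sum_{|\alpha|\le k}|\partial^\alpha\phi(y)|^2 .$$
By Assumption \ref{a1},
$$\br x\br y\ge1+y^\top G(y)\ge(1-C\Delta)(1+cu)\br y^2 .$$
Choose $a$ so large that $(1+Cu)^C\le(1+cu)^{2a}$ for all $u\ge0$. Then $\|\phi\circ G^{-1}\|\le(1+C\Delta)\|\phi\|$.

For $|v|\le\Delta^{1/4}$, the map $\Theta_v$ is a diffeomorphism. A change of variables gives
$$\|\phi\circ\Theta_v\|^2=\sum_{\alpha,\alpha'}\int c_{\alpha\alpha'}(y,v)\,\partial^\alpha\phi\,\partial^{\alpha'}\phi\,\br y^{-2a}dy .$$
The matrix $c(y,0)$ is the identity. Its first two derivatives in $v$ are bounded uniformly in $y$, both for affine and for bounded $g$. Since $\E[\xi1_{\{|\xi|\le\Delta^{-1/4}\}}]=0$, the linear term of the Taylor expansion in $v$ averages to zero. Jensen's inequality now gives the required bound.

(ii) We may assume that $\xi$ is Gaussian. Put $d(x,v)=\det\nabla\Theta_v(x)$. Given $\xi/|\xi|$, this determinant has the form $\prod_{i=1}^n(1+|\xi|\lambda_i)$ with fixed complex $\lambda_i$. For $s\le1/2$, the inequality $|d|\le s^n$ thus confines $\log|\xi|$ to at most $n$ intervals of length $Cs$. The variable $\log|\xi|$ has a bounded density and is independent of $\xi/|\xi|$. Hence $\PP(|d(x,v)|\le s^n)\le Cs$.

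Take a smooth dyadic partition of unity $(\psi_l)_{l\ge0}$ on $\R\setminus\{0\}$, such that $|s|\ge2^{-l-1}$ on the support of $\psi_l$, and also $|s|\le2^{1-l}$ there if $l\ge1$. Put
$$K_l\phi(x)=\E\big[1_{\{|\xi|>\Delta^{-1/4}\}}\psi_l(d(x,v))\,\phi(\Theta_v(x))\big].$$
Since $\br{\Theta_v(x)}\le C\br v\br x$, H\"older's inequality gives $\|K_l\|_V\le C\Delta^42^{-cl}$.

A point has at most $C(2^l\br v)^C$ preimages under $\Theta_v$ in $\{|d|\ge2^{-l-1}\}$. Indeed, for affine $g$ there is at most one. For bounded $g$ they lie in a ball of radius $C|v|$, and by Taylor's formula they are at least $c2^{-l}\br v^{-n}$ apart. The chain rule, the area formula and interpolation therefore give $\|K_l\|_\sigma\le C2^{Cl}$.

For small $\theta_0$, \eqref{interp} yields $\sum_l[K_l\phi]\le C\Delta^2[\phi]$. Composition with $G^{-1}$ is bounded in both norms. So $P_\Delta^\Delta-\tilde P_\Delta^\Delta$ has operator norm at most $C\Delta^2$ for $[\,\cdot\,]$. By (i), Lemma \ref{mom} and \eqref{interp}, the operators $\tilde P_t^\Delta$, $t\le T$, have norm at most $C_T$. Expanding the product of $\lfloor T/\Delta\rfloor$ steps bounds the norm of $P_T^\Delta-\tilde P_T^\Delta$ by $C_T((1+CC_T\Delta^2)^{T/\Delta}-1)=O(\Delta)$.
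\end{proof}

The next lemma is the high-frequency estimate. It requires no regularity of the law of the random map, which may be finitely supported.

\begin{lemma}\label{hf}
Let $R,\sigma,\delta,M>0$. Let $\mathcal F$ be a set of smooth maps $D_{R+2}\to\R^n$, bounded in every $C^k$, that satisfy $|\Phi(x)-\Phi(y)|\ge\delta|x-y|$. Let $\mathcal X$ be a set of smooth real functions supported in $D_{R+1}$, bounded in every $C^k$. There is $C$ with the following property. If a random element $(\Phi,\chi)$ of $\mathcal F\times\mathcal X$ and a number $\rho\le1$ satisfy
\begin{align}
\PP\big(\operatorname{dist}(y,\Phi(\operatorname{supp}\chi))<\delta\big)&\le\rho&&\text{for all }y\in\R^n,\label{hf1}\\
\E\,\frac{\chi(x)^2|\nabla\Phi(x)^{-\top}\eta|^{-2\sigma}}{|\det\nabla\Phi(x)|}&\le M&&\text{for all }x\in D_{R+1},\ |\eta|=1,\label{hf2}
\end{align}
then, for all $\nu\in H^{-\sigma}$,
$$\|\E\,\Phi_*(\chi\nu)\|_{H^{-\sigma}}\le\sqrt{\rho M}\,\|\nu\|_{H^{-\sigma}}+C\|\nu\|_{H^{-\sigma-1/2}} .$$
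\end{lemma}

\begin{proof}
Let $\mathcal G_\sigma$ be the Bessel kernel, whose Fourier transform is $\br\eta^{-\sigma}$, and put $u=\mathcal G_\sigma*\Phi_*(\chi\nu)$. We must estimate $\|\E u\|_{L^2}$. Let $\mathcal O$ be the open $\delta$-neighbourhood of $\Phi(\operatorname{supp}\chi)$.

Away from the origin, $\mathcal G_\sigma$ is smooth and decays rapidly with all its derivatives. For $y\notin\mathcal O$, the value $u(y)$ is the pairing of $\nu$ with the smooth function $x\mapsto\mathcal G_\sigma(y-\Phi(x))\chi(x)$. Thus $|u(y)|\le C\br y^{-n}\|\nu\|_{H^{-\sigma-1/2}}$ there. By \eqref{hf1} and the Cauchy--Schwarz inequality, $|\E[u(y)1_{\mathcal O}(y)]|^2\le\rho\,\E|u(y)|^2$. Therefore
\begin{equation}\label{cs}
\|\E u\|_{L^2}\le\big(\rho\,\E\|u\|_{L^2}^2\big)^{1/2}+C\|\nu\|_{H^{-\sigma-1/2}} .
\end{equation}

Next, $\|u\|_{L^2}^2=(\mathcal A\nu,\nu)$, where $\mathcal A$ has kernel $\chi(x)\mathcal G_{2\sigma}(\Phi(x)-\Phi(y))\chi(y)$. By the change of variables theorem for pseudodifferential operators \cite[Theorem 18.1.17]{Ho}, the symbol of $\mathcal A$ is
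$$\frac{\chi(x)^2\br{\nabla\Phi(x)^{-\top}\eta}^{-2\sigma}}{|\det\nabla\Phi(x)|}$$
plus a symbol of order $-2\sigma-1$. All symbol seminorms are bounded uniformly on $\mathcal F\times\mathcal X$. By \eqref{hf2}, the difference between $M\br\eta^{-2\sigma}$ and the symbol of $\E\mathcal A$ is nonnegative up to a symbol of order $-2\sigma-1$, again with uniform bounds. The sharp G\aa rding inequality \cite[Theorem 18.1.14]{Ho} gives
$$\E\|u\|_{L^2}^2\le M\|\nu\|_{H^{-\sigma}}^2+C\|\nu\|_{H^{-\sigma-1/2}}^2 .$$
Inserting this in \eqref{cs} proves the lemma.
\end{proof}

Combining it with Lemma \ref{jac} gives a Doeblin--Fortet inequality that is uniform in the step size.

\begin{lemma}\label{df}
There are $T>0$, $\sigma\in(n/2,n+1]$, $\theta\in(0,p/a]$, a compact set $\mathcal C\subset E$ and a constant $C$ such that
\begin{equation}\label{ly}
[P_T^\Delta\phi]\le\tfrac12[\phi]+C\sup_{\mathcal C}|P_T^\Delta\phi|
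\end{equation}
for all sufficiently small $\Delta$ and all $\phi$ with $[\phi]<\infty$.
\end{lemma}

\begin{proof}
Let $R\ge1$ and $\varepsilon>0$, to be chosen in Step 3. Take $M$ from Lemma \ref{jac}, and let $T$ be large depending on $R$ and $\varepsilon$.

\emph{Step 1: a random cutoff.} Fix the initial regime $i$. All parameters below can be chosen independent of $i$. Write $F=F_T$ and $\Phi=F_T^\Delta$. Define a random set $A$ and a deterministic set $\mathcal N$ by
$$A=\{x\in D_{R+1}:\det\nabla F(x)\le2e^{-2c_0T}\},\qquad \mathcal N=\{y:\PP(y\in F(A))>e^{-c_0T}\}.$$
The volume of $F(A)$ is at most $C_Re^{-2c_0T}$. By Fubini's theorem and Markov's inequality, that of $\mathcal N$ is at most $C_Re^{-c_0T}$. Since $\pi$ is absolutely continuous, \eqref{harris} gives $\PP(F(x)\in\mathcal N)\le\varepsilon$ for all $x\in D_R$ once $T$ is large.

Choose a compact set $\mathcal K\subset C^\infty(\R^n,\R^n)$ of injective maps with positive Jacobian determinant such that $\PP(F\in\mathcal K)\ge1-\varepsilon$. By compactness and the inverse function theorem, there is $\delta\in(0,1]$ with two properties. Every $F\in\mathcal K$ satisfies $|F(x)-F(y)|\ge2\delta|x-y|$ on $D_{R+2}$. Moreover, for $F\in\mathcal K$,
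\begin{equation}\label{ball}
x\in D_R,\ \ \det\nabla F(x)\le e^{-2c_0T}\quad\Longrightarrow\quad F(x)+D_{4\delta}\subset F(A).
\end{equation}

Next take $\delta'\in(0,\delta)$ and put $\sigma=n/2+\delta'$. If $\delta'$ is small enough, the conditions $F\in\mathcal K$, $\|\Phi-F\|_{C^1(D_{R+2})}\le\delta'$, $x'\in D_R$ and $|x-x'|\le\delta'$ imply
\begin{equation}\label{near}
|\Phi(x)-F(x')|\le\delta,\qquad
\frac{|\nabla\Phi(x)^{-\top}\eta|^{-2\sigma}}{|\det\nabla\Phi(x)|}\le2\,\big|\overline{\nabla F(x')}^{\,-\top}\eta\big|^{-n}\quad(|\eta|=1).
\end{equation}
This follows from uniform continuity, because at $\delta'=0$ the second inequality is an identity without the factor $2$.

By Lemma \ref{flow}, there is a compact set $\mathcal K'\subset C^\infty(\R^n,\R^n)$, independent of $\Delta$, with $\PP(\Phi\in\mathcal K')\ge1-\varepsilon$. Since $\Phi$ converges in law to $F$, Strassen's theorem allows us, for small $\Delta$, to realize the scheme and the exact process on one probability space so that
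$$\Omega_0=\{F\in\mathcal K,\ \Phi\in\mathcal K',\ \|\Phi-F\|_{C^1(D_{R+2})}\le\delta',\ \text{no killing up to time }T\}$$
has probability at least $1-4\varepsilon$.

Take finitely many points $x_l\in D_R$ and smooth functions $\psi_l\ge0$ supported in $x_l+D_{\delta'}$, with $\sum_l\psi_l\le1$ and equality on $D_R$. Put
$$\Omega_l=\Omega_0\cap\Gamma_{(x_l,i)}\cap\{F(x_l)\notin\mathcal N\}\quad(l\ge1),\qquad \chi=\sum_{l\ge1}1_{\Omega_l}\psi_l .$$
Then $0\le\chi\le1$, and $\E\chi(x)\ge1-6\varepsilon$ on $D_R$. By \eqref{near}, \eqref{ang} and $\chi^2\le\chi$, condition \eqref{hf2} holds with constant $2M$. Also $|\Phi|\le M+1$ on $\operatorname{supp}\chi$.

We claim that \eqref{hf1} holds with $\rho=e^{-c_0T}$. Fix $y$. On the event in \eqref{hf1}, there is $l$ such that $\Omega_l$ occurs and $|F(x_l)-y|<2\delta$. If this event is nonempty, we can therefore fix a deterministic point $y'\notin\mathcal N$ with $|y'-y|<2\delta$. Whenever the event occurs, $|F(x_l)-y'|<4\delta$, and so $y'\in F(A)$ by \eqref{vol} and \eqref{ball}. Since $y'\notin\mathcal N$, the probability of this is at most $e^{-c_0T}$.

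\emph{Step 2: splitting the kernel.} Define nonnegative kernels
$$K_1\phi(x,i)=\E\big[\chi(x)\phi(\Phi(x),r_{\lfloor T/\Delta\rfloor})\big],\qquad K_2=\tilde P_T^\Delta-K_1 .$$
Let $0\le\zeta\le1$ be smooth, equal to $1$ on $D_{R+1}$ and supported in $D_{R+2}$. Let $\varphi_s$ be a mollifier supported in $D_s$, where $s\le1$. For $\nu\in\mathcal M$ put $S\nu=\varphi_s*(\zeta\nu)$, regime by regime, and $\nu'=\nu-S\nu$. We claim that, for large $T$ and then small $s$ independent of $\Delta$,
\begin{align}
\|\nu'K_1\|_V^*&\le C_1\|\nu\|_V^*,&\|\nu'K_1\|_\sigma^*&\le e^{-c_0T/4}\|\nu\|_\sigma^*,\label{good}\\
\|\nu'K_2\|_V^*&\le C_1(\sqrt\varepsilon+R^{-p})\|\nu\|_V^*,&\|\nu'K_2\|_\sigma^*&\le e^{(L+1)T}\|\nu\|_\sigma^*,\label{bad}
\end{align}
where $C_1\ge1$ is independent of $R$, $\varepsilon$ and $T$.

For the bounds on the left, note that $\|\nu'\|_V^*\le3\|\nu\|_V^*$. By Lemma \ref{mom}, $P_T^\Delta V\le C(e^{-cT}V+1)$. This gives $K_1V\le CV$, and also $K_2V\le CR^{-p}V$ outside $D_R$ for large $T$. On $D_R$, the Cauchy--Schwarz inequality gives
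$$K_2V\le\E[(1-\chi)V(\Phi)]\le C\sqrt\varepsilon\,V .$$

For the right side of \eqref{good}, put $\nu_i''=\zeta\nu_i-\varphi_s*(\zeta\nu_i)$. It agrees with $\nu_i'$ on $D_{R+1}$, and
$$\|\nu_i''\|_{H^{-\sigma}}\le C_R\|\nu\|_\sigma^*,\qquad \|\nu_i''\|_{H^{-\sigma-1/2}}\le C_R\sqrt s\,\|\nu\|_\sigma^* .$$
The measure $\br\cdot^a(\nu'K_1)_j$ is the sum over $i$ of $\E\,\Phi_*(\tilde\chi\nu_i'')$, where $\tilde\chi=1_{\{r_{\lfloor T/\Delta\rfloor}=j\}}\br\Phi^a\chi$. Outside $\Omega_0$ we have $\tilde\chi=0$ and may replace $\Phi$ by the identity. By Step 1, Lemma \ref{hf} then applies, with sets $\mathcal F$ and $\mathcal X$ that do not depend on $\Delta$. It gives
$$\|\nu'K_1\|_\sigma^*\le\big(C_{R,M}\,e^{-c_0T/2}+C'\sqrt s\big)\|\nu\|_\sigma^* ,$$
where $C_{R,M}$ is independent of $T$, and $C'$ is independent of $s$ and $\Delta$. This proves \eqref{good}.

Finally, $\|\nu'\|_\sigma^*\le C_R\|\nu\|_\sigma^*$. By Lemma \ref{sob}(i) and \eqref{good}, $\|\nu'K_2\|_\sigma^*\le(C_Re^{LT}+1)\|\nu\|_\sigma^*$. This proves \eqref{bad}.

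\emph{Step 3: choice of parameters.} Choose $\kappa$ with $C_1e^{-c_0\kappa/4}\le1/8$. Then choose $R$ and $\varepsilon$ with
$$\big(C_1(\sqrt\varepsilon+R^{-p})\big)^{1/2}e^{(L+1)\kappa}\le1/8 .$$
Then take $T$ so large that Steps 1 and 2 apply and $\theta:=\kappa/T\le\min\{\theta_0,p/a\}$.

Let $\nu$ be admissible in \eqref{norm}. By \eqref{good} and \eqref{bad},
$$|\nu'(\tilde P_T^\Delta\phi)|\le|(\nu'K_1)(\phi)|+|(\nu'K_2)(\phi)|\le\tfrac14[\phi].$$
By Lemma \ref{sob}(ii), replacing $\tilde P_T^\Delta$ by $P_T^\Delta$ adds at most $C\Delta[\phi]\le\frac14[\phi]$. The remaining measure $S\nu$ is supported in $\mathcal C=D_{R+3}\times\Ss$. Its total variation is at most $\min\{\|\nu\|_V^*,C_s\|\nu\|_\sigma^*\}\le C$. This proves \eqref{ly}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let Assumptions \ref{a1}--\ref{a4} hold, and let $\xi$ be bounded or standard Gaussian. There are $\Delta^*,C,\gamma>0$ such that, for every $\Delta\in(0,\Delta^*)$, the BEM scheme \eqref{bem} has exactly one invariant probability measure $\pi^\Delta$, and
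\begin{equation}\label{mix}
W_p(\delta_{(x,i)}P_{k\Delta}^\Delta,\pi^\Delta)\le C\br x^{2p}e^{-\gamma k\Delta}\qquad\text{for all }(x,i)\in E,\ k\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Use the parameters of Lemma \ref{df}, and put $\mathsf P=P_T^\Delta$. Since $\sigma>n/2$, we have $\|\delta_z\|_\sigma^*=C\br x^a$, and $z\mapsto\delta_z$ is continuous in this norm. Test \eqref{norm} with $\delta_z$ and with $\delta_z-\delta_{z'}$. As $a\theta\le p$, we find
\begin{equation}\label{point}
|\phi(z)|\le C\br x^{2p}[\phi],
\end{equation}
and that the set $\{\phi:[\phi]\le1\}$ is equicontinuous.

Let $[\phi]\le1$ and $\phi_0=\phi-\pi(\phi)$. Since $[1]<\infty$ by \eqref{interp}, we have $[\phi_0]\le C$. Iterating \eqref{ly} gives
$$[\mathsf P^k\phi_0]\le C2^{-k}+C\sum_{l=1}^k2^{l-k}\sup_{\mathcal C}|\mathsf P^l\phi_0| .$$
For fixed $l$, $\mathsf P^l\phi_0\to P_{lT}\phi_0$ as $\Delta\to0$, uniformly on $\mathcal C$ and uniformly in $\phi$. This follows from Lemma \ref{flow} and equicontinuity; uniform integrability comes from \eqref{point} and Lemma \ref{mom}. By \eqref{harris}, $\sup_{\mathcal C}|P_{lT}\phi_0|\le Ce^{-clT}$. We can therefore fix $k_0$, and then $\Delta^*$, so that
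$$[\mathsf P^{k_0}\phi-\pi(\phi)]\le\tfrac12[\phi]\qquad\text{for all }\Delta<\Delta^*.$$
Hence $\mathsf P^{k_0l}\phi$ is within $2^{-l}[\phi]$ of a constant in the norm $[\,\cdot\,]$. By \eqref{point},
\begin{equation}\label{gap}
|\mathsf P^{k_0l}\phi(z)-\mathsf P^{k_0l}\phi(z')|\le C2^{-l}\big(\br x^{2p}+\br{x'}^{2p}\big)[\phi].
\end{equation}

Now let $\phi$ be $1$-Lipschitz for $d_p$ with $\phi(0,1)=0$, and let $\phi_s=\varphi_s*\phi$. Then $|\phi-\phi_s|\le s^p$, and $[\phi_s]\le Cs^{-n-1}$ by \eqref{interp}. Apply \eqref{gap} to $\phi_s$ with $s^{n+1+p}=2^{-l}$. By Kantorovich duality, there is $\gamma>0$ such that
\begin{equation}\label{two}
W_p(\delta_zP_t^\Delta,\delta_{z'}P_t^\Delta)\le C\big(\br x^{2p}+\br{x'}^{2p}\big)e^{-\gamma t}
\end{equation}
whenever $t$ is a multiple of $k_0\lfloor T/\Delta\rfloor\Delta$. For other grid times, perform the remaining steps first and use Lemma \ref{mom}.

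The Feller property and Lemma \ref{mom} give an invariant measure $\pi^\Delta$ with $\int\br x^{4p}d\pi^\Delta\le C$. Integrating \eqref{two} in $z'$ against $\pi^\Delta$ yields \eqref{mix}. Since the scheme converges weakly to $\pi^\Delta$ from every point, it has no other invariant probability measure.
\end{proof}

As in \cite[Theorem 3.6]{LMYY}, uniform mixing turns a finite-time error bound into a bound for the invariant measures.

\begin{theorem}\label{conv}
Under the conditions of Theorem \ref{main}, there is $\gamma'>0$ such that $W_p(\pi,\pi^\Delta)\le C\Delta^{\gamma'}$.
\end{theorem}

\begin{proof}
Take $\phi_s$ as above. By Lemma \ref{flow}, the derivatives of $u=P_t^\Delta\phi_s$ up to order four are bounded by $Ce^{Ct}s^{-4}\br x^C$. Apply Dynkin's formula twice to $P_\Delta u$, and Taylor's formula to $P_\Delta^\Delta u$. Both equal $u+\Delta\mathcal Lu$ up to an error $Ce^{Ct}s^{-4}\br x^C\Delta^{3/2}$. For a grid time $t$,
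$$P_t-P_t^\Delta=\sum_{0\le k<t/\Delta}P_{k\Delta}(P_\Delta-P_\Delta^\Delta)P^\Delta_{t-(k+1)\Delta}.$$
All moments of $Y$ grow at most exponentially in time. Hence $|(P_t-P_t^\Delta)\phi_s(0,1)|\le Ce^{Ct}s^{-4}\sqrt\Delta$. Together with \eqref{harris} and \eqref{mix}, this gives
$$W_p(\pi,\pi^\Delta)\le C\big(e^{-ct}+s^p+e^{Ct}s^{-4}\sqrt\Delta\big).$$
Take $s=e^{-t}$, and let $t$ be the grid time nearest to a small multiple of $\log(1/\Delta)$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{main} uses the form of the scheme only through the Feller property and Lemmas \ref{mom}--\ref{sob}. All nondegeneracy conditions concern the exact equation. No minorization is proved for the scheme.
\end{rem}

\begin{rem}
The constants come from compactness arguments and are not explicit. Theorem \ref{main} also does not contain the results of \cite{LMYY}, whose contractivity condition permits nonsmooth coefficients and singular invariant measures. We do not know whether Assumption \ref{a4} can be removed.
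\end{rem}

\section{Examples}

The first example shows that one nonlinear regime can be enough, whatever the other regimes and the switching rates are.

\begin{expl}
Let $f_0(x)=f_1(x)-|x|^2x$. Here $f_1$ has bounded derivatives of all positive orders and is affine near $x_*=e_1$. Suppose that a system satisfying Assumption \ref{a1} is of one of the following two types.

(a) One regime is $dY=f_0(Y)dt+\Sigma\,dB$, where $\Sigma$ is a constant matrix of rank $n$.

(b) We have $g\equiv0$. The drifts include $x_*-x$ and $f_0+b_0,\dots,f_0+b_n$, where the vectors $b_0,\dots,b_n$ are affinely independent.

In both cases Assumptions \ref{a2} and \ref{a4} hold, and $x_*$ is accessible. The algebra $\mathfrak L$ of Lemma \ref{bracket} contains all constant fields. It therefore contains the fields $\partial_lf_0-\partial_lf_0(x_*)$, which vanish at $x_*$. Their linear parts at $x_*$ are
$$-2(\delta_{1l}I+e_1e_l^\top+e_le_1^\top),\qquad l=1,\dots,n.$$
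Taking the commutator of the first with the others produces $e_1e_l^\top-e_le_1^\top$. We thus obtain $e_1e_l^\top$ and $e_le_1^\top$ for all $l\ge2$, and these generate $\mathfrak{sl}_n(\R)$. So \eqref{horm} holds, and Theorems \ref{main} and \ref{conv} apply for every irreducible $Q$. In case (b), the scheme is exactly that of \cite{LMYY}, and it is a random iteration of the $N$ maps $G_j^{-1}$.
\end{expl}

The second example is chaotic.

\begin{expl}
Let $n=2$, $m=6$ and $u_l=(\cos\frac{l\pi}3,\sin\frac{l\pi}3)^\top$ for $l=1,2,3$. Let $f(x,j)=-\lambda_jx$, where $0<\mu\lambda:=\sum_j\mu_j\lambda_j<3/8$. Let the columns of $g$ be
$$u_l^\perp\cos(u_l^\top x),\qquad u_l^\perp\sin(u_l^\top x),\qquad l=1,2,3 .$$
Assumptions \ref{a1} and \ref{a2} are clear. Assumption \ref{a4} holds because $g_0=f$ and some $\lambda_j$ is positive. The noise is elliptic, so the origin is accessible. At the origin the cosine fields span $\R^2$. The sine fields vanish there, and their linear parts $N_l=u_l^\perp u_l^\top$ span $\mathfrak{sl}_2(\R)$. Hence \eqref{horm} holds.

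A tangent vector $v=J_tv_0$ satisfies $dv=-\lambda_{r(t)}v\,dt+\sum_lN_lv\,dW_l$ with independent Brownian motions $W_l$. For every unit vector $e$,
$$\frac12\sum_l\big(|N_le|^2-2(e^\top N_le)^2\big)=\frac12\Big(\frac32-\frac34\Big)=\frac38 .$$
By It\^o's formula, $t^{-1}\log|v(t)|\to3/8-\mu\lambda>0$ almost surely. Thus the top Lyapunov exponent is positive. If $\xi$ is uniform on $\{-1,1\}^6$, every transition probability of the scheme is finitely supported. Nevertheless, by Theorem \ref{main}, the scheme has one invariant measure and converges to it exponentially from every point.
\end{expl}

The last example shows that ergodicity of the equation is not enough, even if the invariant measure is carried by a region where the noise is elliptic.

\begin{expl}
Let $n=2$, $m=4$, $N=1$ and $u=|x|^2$. Put
$$f(x)=b(u)x,\qquad g(x)=\big(\psi(u)x,\ \omega(u)x^\perp,\ \chi(u)e_1,\ \chi(u)e_2\big).$$
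All four functions are smooth. We take $b=1$ on $[0,3]$ and $b=-2$ on $[4,\infty)$. The functions $\psi,\chi,\omega$ take values in $[0,1]$. The first is positive exactly on $(3,4)$, and the second exactly on $[0,1)$. The third has compact support and equals $1$ on $[0,10]$.

Assumptions \ref{a1} and \ref{a2} hold. Every point is nonrecurrent for the flow of one of $g_0,g_1,g_3$, so Assumption \ref{a4} holds by Poincar\'e's recurrence theorem. The annulus $\{3<u<4\}$ is reached from every point and is never left, and the noise is elliptic there. Thus Assumption \ref{a3} holds with $\bar J_\tau$ deleted, and the conclusions of Theorem \ref{exact} are valid.

Let $\xi$ be uniform on $\{\pm2e_1,\dots,\pm2e_4\}\subset\R^4$. A step of \eqref{bem} increases $u$ near $u=2$. Near $u=5$ it multiplies $u$ by at most $(1+4\Delta)/(1+2\Delta)^2<1$. So $\{2\le u\le5\}$ is invariant for small $\Delta$. In this annulus each step changes the polar angle by $0$ or $\pm\arctan(2\sqrt\Delta)$.

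Suppose that this angle is a rational multiple of a full turn, which happens for arbitrarily small $\Delta$. Then the annulus splits into uncountably many disjoint compact invariant sets, each a finite union of radial segments. Each carries an invariant measure of the scheme. Hence the Jacobian cannot be omitted from Assumption \ref{a3}.
\end{expl}

\end{document}
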